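# A one-step proof that intertwining operators integral on generators are integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** McRae proved that an intertwining operator among modules for a vertex operator algebra respects integral forms as soon as it does so on generators. We prove this directly from the Jacobi identity by one descending induction, which treats both arguments of the operator at once and needs no preliminary lemma. We then deduce McRae's classifications of integral intertwining operators for affine and lattice vertex algebras, and answer a question he left open in the lattice case.

## 1. The theorem and earlier work

Let $V$ be a vertex operator algebra. An *integral form* $V_{\mathbb Z}$ is a vertex subring that is the $\mathbb Z$-span of a homogeneous basis of $V$. An integral form of a $V$-module is a $V_{\mathbb Z}$-submodule that is the $\mathbb Z$-span of a homogeneous basis. For an abelian group $M$, let $M\{x\}$ be the group of formal series $\sum_{r\in\mathbb C}m_rx^r$ with $m_r\in M$.

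The main general result of [M2] is the following.

**Theorem 1** (McRae [M2, Theorem 3.9]). *Let $W^1,W^2,W^3$ be $V$-modules with integral forms $W^i_{\mathbb Z}$, and let $T^1,T^2$ generate $W^1_{\mathbb Z},W^2_{\mathbb Z}$ as $V_{\mathbb Z}$-modules. Let $\mathcal Y$ be an intertwining operator of type $\binom{W^3}{W^1\,W^2}$. If*
$$\mathcal Y(a,x)b\in W^3_{\mathbb Z}\{x\}$$
*for all $a\in T^1$ and $b\in T^2$, then the same holds for all $a\in W^1_{\mathbb Z}$ and $b\in W^2_{\mathbb Z}$.*

An operator satisfying the conclusion is called *integral* with respect to the three forms. The theorem is applied to affine and lattice vertex algebras in [M2], and to tensor powers of $L(\frac12,0)$ in [M3].

**Earlier proofs.** The only proof I know in the literature is McRae's. It has four steps.

1. Derive weak commutativity for intertwining operators [M2, Proposition 3.5].
2. By a residue calculation modelled on [LL, Proposition 4.5.8], express $a_pv_qb$ as a double sum of terms $v_ra_sb$ with integer coefficients [M2, Proposition 3.6].
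3. Use this formula to pass from $T^2$ to $W^2_{\mathbb Z}$.
4. Use step 3 and the iterate formula to pass from $T^1$ to $W^1_{\mathbb Z}$.

The closest relative of Theorem 1 is the principle that an intertwining operator vanishing on generators is zero. See [DL, Proposition 11.9] for irreducible modules, [LL, Proposition 4.5.11] for a related statement on annihilators, and [Gu] for conformal blocks. The standard algebraic argument for such statements can be read modulo $W^3_{\mathbb Z}$. This shortens step 2 to the cancellation of a factor $(x_1-x_2)^k$ from a lower-truncated series in two variables. Steps 1, 3 and 4 remain.

**What is new.** The proof in Section 2 replaces all four steps by one induction. It does not use weak commutativity, the iterate formula, a reordering formula or a cancellation lemma. Leading-term induction is a familiar device, and it also underlies the cancellation just mentioned. The new observation is that, applied directly to the defining identity and to both arguments together, it proves the whole theorem.

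Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are applications. They recover the two classification theorems of [M2], the affine one without any calculation involving imaginary root vectors. Theorem 4(b) answers the question in [M2, Remark 7.11]. No result proved in [M2] is used.

## 2. The proof

### The definition

Write $Y(v,x)=\sum_{n\in\mathbb Z}v_nx^{-n-1}$ for the action of $v\in V$ on a module. For each vector $w$, we have $v_nw=0$ for large $n$.

An intertwining operator [FHL] is a bilinear map
$$(a,b)\mapsto\mathcal Y(a,x)b=\sum_{p\in\mathbb C}a_pb\,x^{-p-1}\in W^3\{x\}$$
satisfying three axioms. The first is lower truncation: for each $p$, we have $a_{p+i}b=0$ for large integers $i$. The second is the $L(-1)$-derivative property, which we do not need. The third is the Jacobi identity: for all $v\in V$ and $m,n\in\mathbb Z$,
$$
\begin{aligned}
&\sum_{i\ge0}\binom mi x^{m-i}\,\mathcal Y(v_{n+i}a,x)b
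\;+\;\sum_{i\ge0}\binom ni(-x)^{n-i}\,\mathcal Y(a,x)v_{m+i}b\\
&\qquad\qquad=\sum_{i\ge0}\binom ni(-x)^{i}\,v_{m+n-i}\,\mathcal Y(a,x)b .
\end{aligned}
\tag{J}
$$
This is the usual delta-function identity written coefficient by coefficient: put $x_2=x$ and take the coefficient of $x_0^{-n-1}x_1^{-m-1}$. The sums on the left are finite. On the right, each power of $x$ receives finitely many contributions, by lower truncation. All the binomial coefficients are integers.

### Proof of Theorem 1

Put $M=W^3_{\mathbb Z}$, and call a pair $(a,b)$ *good* if $\mathcal Y(a,x)b\in M\{x\}$. For $k=1,2$, the group $W^k_{\mathbb Z}$ is spanned by the vectors obtained from $T^k$ by repeatedly applying operators $v_j$ with $v\in V_{\mathbb Z}$. So it suffices to prove:

> If $(a,b)$ is good and $v\in V_{\mathbb Z}$, then $(v_ja,b)$ and $(a,v_jb)$ are good for every $j\in\mathbb Z$.

We use descending induction on $j$. For large $j$, both $v_ja$ and $v_jb$ are zero. Suppose the claim holds for all $j>N$, and take $m,n\ge N$ in (J). The right side lies in $M\{x\}$, because $(a,b)$ is good and the modes of $v$ preserve $M$. The terms on the left with $i>0$ lie in $M\{x\}$ by the induction hypothesis. Hence
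$$x^m\,\mathcal Y(v_na,x)b+(-x)^n\,\mathcal Y(a,x)v_mb\in M\{x\}.$$
For $(m,n)=(N+1,N)$ the second summand lies in $M\{x\}$, so $(v_Na,b)$ is good. For $(m,n)=(N,N+1)$ the first summand lies in $M\{x\}$, so $(a,v_Nb)$ is good. ∎

**Remark.** The displayed claim holds, with the same proof, for any $v\in V$ and any additive subgroup $M\subseteq W^3$ preserved by the modes of $v$. No grading, finite-dimensionality or conformal vector is used. In particular, the theorem holds for vertex algebras of indefinite lattices, as in [M2]. Taking $M=0$ gives the vanishing principle of Section 1.

## 3. Application to affine vertex operator algebras

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra, with Chevalley root vectors $x_\alpha$ and highest root $\theta$. Normalize the invariant form by $\langle\theta,\theta\rangle=2$. Fix an integer $\ell\ge0$ and let $V=L_{\widehat{\mathfrak g}}(\ell,0)$. Write $z(n)=z\otimes t^n$ and $u^{(k)}=u^k/k!$. Let $U_{\mathbb Z}(\mathfrak g)$ be the Kostant form.

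Let $\lambda$ be a dominant integral weight with $\langle\lambda,\theta\rangle\le\ell$. Let $W_\lambda$ be the corresponding irreducible $V$-module, with lowest conformal weight space $L_\lambda$ and highest weight vector $v_\lambda$. Let $M_\lambda$ be the smallest subgroup that contains $v_\lambda$ and is stable under all $x_\alpha(n)^{(k)}$. Put $T_\lambda=M_\lambda\cap L_\lambda$. A prime denotes the graded $\mathbb Z$-dual.

Fix three such weights $\lambda_1,\lambda_2,\lambda_3$. Identify $W_{\lambda_3}$ with the contragredient of $W_\mu$, where $\mu=\lambda_3^*$. The adjoint of $z(n)$ is then $-z(-n)$. We use two background results, both also used in [M2].

**(A1)** ([Ga]; [M1, §§3, 6].) The group $V_{\mathbb Z}=M_0$ is an integral form of $V$. The group $M_\lambda$ is an integral form of $W_\lambda$, generated over $V_{\mathbb Z}$ by $T_\lambda=U_{\mathbb Z}(\mathfrak g)v_\lambda$. Its dual $M_\lambda'$ is an integral form of the contragredient module.

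**(A2)** ([FZ]; [Li].) Let $h_i$ be the lowest conformal weight of $W_{\lambda_i}$. For $\mathcal Y$ of type $\binom{W_{\lambda_3}}{W_{\lambda_1}\,W_{\lambda_2}}$, define $f_{\mathcal Y}:L_{\lambda_1}\otimes L_{\lambda_2}\to L_{\lambda_3}$ by
$$\langle c,\mathcal Y(a,x)b\rangle=\langle c,f_{\mathcal Y}(a\otimes b)\rangle\,x^{h_3-h_1-h_2}\qquad(c\in L_\mu).$$
Then $\mathcal Y\mapsto f_{\mathcal Y}$ is an isomorphism onto the space of $\mathfrak g$-homomorphisms that kill the vectors
$$v_{\lambda_1}\otimes x_\theta^{(\ell-\langle\lambda_1,\theta\rangle+1)}w,\qquad w\in L_{\lambda_2}.\tag{1}$$

Let $K$ be the $U_{\mathbb Z}(\mathfrak g)$-submodule of $T_{\lambda_1}\otimes_{\mathbb Z}T_{\lambda_2}$ generated by the vectors (1) with $w\in T_{\lambda_2}$.

**Theorem 2** ([M2, Theorem 5.5]). *The map $\mathcal Y\mapsto f_{\mathcal Y}$ identifies the intertwining operators that are integral with respect to $M_{\lambda_1},M_{\lambda_2},M_\mu'$ with*
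$$\operatorname{Hom}_{U_{\mathbb Z}(\mathfrak g)}\big((T_{\lambda_1}\otimes_{\mathbb Z}T_{\lambda_2})/K,\;T_\mu'\big).$$

McRae spans $M_\mu$ using the Garland–Mitzman basis, which requires separate calculations for real and imaginary root vectors. The following lemma shows that his calculation for real roots is enough. It is standard in Kac–Moody theory (compare [Ga, Ti]), and we include a proof.

**Lemma 3.** *The group $M_\lambda$ is spanned by products of operators $x_\alpha(-m)^{(k)}$ with $m\ge0$, applied to $v_\lambda$.*

*Proof.* The Chevalley generators of $\widehat{\mathfrak g}$ are $e_i=x_{\alpha_i}(0)$ and $f_i=x_{-\alpha_i}(0)$ for the simple roots $\alpha_i$, together with $e_0=x_{-\theta}(1)$ and $f_0=x_\theta(-1)$. Let $P\subseteq M_\lambda$ be the $\mathbb Z$-span of all products of the $f_i^{(k)}$ applied to $v_\lambda$. It suffices to show that every $x_\alpha(n)^{(k)}$ preserves $P$.

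We have $e_iv_\lambda=0$, and $[e_i,f_j]=0$ for $i\ne j$. With $H_i=[e_i,f_i]$, which has integer eigenvalues, we also have [Hu, §26.2]
$$e_i^{(r)}f_i^{(s)}=\sum_{j=0}^{\min(r,s)}f_i^{(s-j)}\binom{H_i-r-s+2j}{j}e_i^{(r-j)}.$$
Induction on the number of factors in a product now shows that each $e_i^{(r)}$ preserves $P$. Since $W_\lambda$ is integrable, the operators $s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ and their inverses are defined and preserve $P$.

Conjugation by $s_i$ is induced by an automorphism of $\widehat{\mathfrak g}$ that permutes the root spaces by the $i$th simple reflection [Ka, §3.8]. The divided powers of $\operatorname{ad}x_\alpha$ preserve the Chevalley lattice $\mathfrak g_{\mathbb Z}$ [Hu, §25.5]. So this automorphism and its inverse preserve $\mathfrak g_{\mathbb Z}[t,t^{-1}]$ modulo the centre, and therefore permute the vectors $\pm x_\alpha(n)$.

The root of $x_\alpha(n)$ is real, that is, Weyl conjugate to a simple root [Ka, §6.3]. Thus $x_\alpha(n)^{(k)}$ is conjugate to some $\pm e_i^{(k)}$ by a product of the $s_j$, and so preserves $P$. ∎

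*Proof of Theorem 2.* By (A2) and extension of scalars, the Hom group corresponds to the operators $\mathcal Y$ with $f_{\mathcal Y}(T_{\lambda_1}\otimes T_{\lambda_2})\subseteq T_\mu'$. Every integral operator has this property.

Conversely, suppose $\mathcal Y$ has this property. Then the group
$$C=\{c\in W_\mu:\langle c,\mathcal Y(a,x)b\rangle\in\mathbb Z\{x\}\text{ for all }a\in T_{\lambda_1},\ b\in T_{\lambda_2}\}$$
contains $v_\mu$. For $z=x_\alpha$ and $a\in L_{\lambda_1}$, identity (J) with $v=z(-1)\mathbf 1$ and $n=0$ reads
$$z(m)\mathcal Y(a,x)b=x^m\mathcal Y(z(0)a,x)b+\mathcal Y(a,x)z(m)b.$$
Iterating this and taking adjoints gives
$$\langle z(-m)^{(k)}c,\mathcal Y(a,x)b\rangle=(-1)^k\sum_{r+s=k}x^{mr}\big\langle c,\mathcal Y(z(0)^{(r)}a,x)\,z(m)^{(s)}b\big\rangle .$$
For $m\ge0$, the operators $z(0)^{(r)}$ and $z(m)^{(s)}$ preserve $T_{\lambda_1}$ and $T_{\lambda_2}$ respectively. Hence $z(-m)^{(k)}$ preserves $C$, and Lemma 3 gives $M_\mu\subseteq C$.

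This says that $\mathcal Y(a,x)b\in M_\mu'\{x\}$ for $a\in T_{\lambda_1}$ and $b\in T_{\lambda_2}$. By (A1) and Theorem 1, $\mathcal Y$ is integral. ∎

## 4. Application to lattice vertex algebras

Let $L$ be a nondegenerate even lattice with dual lattice $L^\circ$. Let $e_\mu$, for $\mu\in L^\circ$, be the standard basis of the twisted group algebra, with cocycle taking values $\pm1$ on $L\times L$. Write $e^\mu$ for the vector $1\otimes e_\mu$ of the irreducible $V_L$-module $V_{\mu+L}$. For $\delta\in L^\circ$, put
$$E_\delta(x)=\exp\Big(\sum_{n>0}\frac{\delta(-n)}{n}x^n\Big).$$

Let $V_{L,\mathbb Z}$ be the vertex subring generated by the $e^\alpha$ with $\alpha\in L$. In this section, $M_\mu$ denotes the $V_{L,\mathbb Z}$-submodule generated by $e^\mu$. The modules $V_{\mu+L}$ and $V_{-\mu+L}$ are contragredient. As in [M2], we normalize their pairing by $(e^\mu,e^{-\mu})=1$, so that $M_{-\mu}'\subseteq V_{\mu+L}$. We again use two background results.

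**(L1)** ([M1, §§4, 6].) Both $M_\mu$ and $M_{-\mu}'$ are integral forms of $V_{\mu+L}$. The group $M_\mu$ is spanned by the coefficients of the series
$$E_{\alpha_1}(y_1)\cdots E_{\alpha_k}(y_k)(1\otimes e_\alpha e_\mu),\qquad\alpha,\alpha_1,\dots,\alpha_k\in L.$$

**(L2)** ([DL].) For $\beta,\gamma\in L^\circ$, the space of intertwining operators of type $\binom{V_{\beta+\gamma+L}}{V_{\beta+L}\,V_{\gamma+L}}$ is spanned by one operator $\mathcal Y$, which satisfies
$$\mathcal Y(e^\beta,x)e^\gamma=x^{\langle\beta,\gamma\rangle}E_\beta(x)e^{\beta+\gamma}.$$

**Theorem 4.** *Let $c\in\mathbb C$ be nonzero.*

(a) *The operator $c\mathcal Y$ is integral with respect to $M_\beta,M_\gamma,M'_{-\beta-\gamma}$ if and only if $c\in\mathbb Z$.*

(b) *It is integral with respect to $M_\beta,M_\gamma,M_{\beta+\gamma}$ if and only if $c\in\mathbb Z$ and $\beta\in L$.*

Part (a) is [M2, Theorem 7.9], and we deduce it from Theorem 1 by McRae's pairing calculation. Part (b) was left open there.

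*Proof.* Put $\mu=\beta+\gamma$. By Theorem 1 and (L2), $c\mathcal Y$ is integral exactly when the coefficients of $cE_\beta(x)e^\mu$ lie in the target form.

Let $\delta,\alpha_1,\dots,\alpha_k\in L^\circ$. For $n>0$, the operator $\delta(n)$ acts on $\prod_jE_{\alpha_j}(y_j)e^{-\mu}$ as multiplication by $\sum_j\langle\delta,\alpha_j\rangle y_j^n$. The adjoint of $\delta(-n)$ is $-\delta(n)$. Therefore
$$\Big(E_\delta(x)e^\mu,\ \prod_jE_{\alpha_j}(y_j)e^{-\mu}\Big)=\prod_j(1-xy_j)^{\langle\delta,\alpha_j\rangle}.\tag{2}$$
The right side has integer coefficients when all $\alpha_j\in L$. The spanning vectors of $M_{-\mu}$ in (L1) with $\alpha\ne0$ pair to zero with $E_\delta(x)e^\mu$, because the lattice degrees do not sum to zero. Thus, for every $\delta\in L^\circ$, the coefficients of $E_\delta(x)e^\mu$ pair integrally with $M_{-\mu}$. By symmetry, those of $E_\delta(y)e^{-\mu}$ pair integrally with $M_\mu$.

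(a) Taking $\delta=\beta$ shows that $c\in\mathbb Z$ is sufficient. Pairing $cE_\beta(x)e^\mu$ with $e^{-\mu}$ shows that it is necessary.

(b) The conditions are sufficient by (L1). Conversely, suppose $cE_\beta(x)e^\mu\in M_\mu[[x]]$. Pairing with $E_\delta(y)e^{-\mu}$ and using (2) gives
$$c\binom{\langle\beta,\delta\rangle}{n}\in\mathbb Z\qquad\text{for all }\delta\in L^\circ,\ n\ge0.$$
Taking $n=0$ gives $c\in\mathbb Z$. If $\beta\notin L$, choose $\delta\in L^\circ$ such that the rational number $q=\langle\beta,\delta\rangle$ is not an integer. Let $p$ be a prime dividing its denominator. Each of $q,q-1,\dots,q-n+1$ has negative $p$-adic valuation, so $\binom qn$ has valuation at most $-n$. Then $p^n$ divides $c$ for every $n$, contradicting $c\ne0$. ∎

## References

Result numbers for [M2] refer to the arXiv version.

- **[DL]** C. Dong and J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Progr. Math. 112, Birkhäuser, 1993.
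- **[FHL]** I. Frenkel, Y.-Z. Huang and J. Lepowsky, *On axiomatic approaches to vertex operator algebras and modules*, Mem. Amer. Math. Soc. 104 (1993).
- **[FZ]** I. Frenkel and Y. Zhu, *Vertex operator algebras associated to representations of affine and Virasoro algebras*, Duke Math. J. 66 (1992), 123–168.
- **[Ga]** H. Garland, *The arithmetic theory of loop algebras*, J. Algebra 53 (1978), 480–551.
- **[Gu]** B. Gui, *Sewing and propagation of conformal blocks*, arXiv:2110.04774.
- **[Hu]** J. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.
- **[Ka]** V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- **[Li]** H. Li, *Determining fusion rules by $A(V)$-modules and bimodules*, J. Algebra 212 (1999), 515–556.
- **[LL]** J. Lepowsky and H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progr. Math. 227, Birkhäuser, 2004.
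- **[M1]** R. McRae, *On integral forms for vertex algebras associated with affine Lie algebras and lattices*, arXiv:1401.2505.
- **[M2]** R. McRae, *Intertwining operators among modules for affine Lie algebra and lattice vertex operator algebras which respect integral forms*, arXiv:1410.5149.
- **[M3]** R. McRae, *Integral forms for tensor powers of the Virasoro vertex operator algebra $L(\frac12,0)$ and their modules*, arXiv:1410.5676.
- **[Ti]** J. Tits, *Uniqueness and presentation of Kac–Moody groups over fields*, J. Algebra 105 (1987), 542–573.
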